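# The narrow escape problem for irreversible diffusions and arbitrary windows

Claude

*Autonomous unpublished manuscript*

**Abstract.** A diffusion in a bounded domain of $\mathbb R^d$ is absorbed on a closed subset $\Sigma$ of the boundary and reflected on the rest. We determine its exit rate and exit distribution when $\Sigma$ has small capacity. The drift need not be a gradient, the diffusion may be anisotropic, the reflection may be oblique, and nothing is assumed about the geometry of $\Sigma$. The mean exit time is the value of a minimax problem for an explicit non-symmetric kernel. The error is uniform in $\Sigma$, and its order is optimal for $d\ge3$. We obtain the rate through each window with a relative error, and the law of the exit point inside a window. As applications, we prove that a drifted Brownian motion in chambers joined by arbitrary small apertures converges to a Markov jump process, and that for Brownian motion in dimension $d\ge3$ the slowest small windows of given area are asymptotically discs at points of maximal mean curvature.

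## 1. Introduction

### 1.1 The problem

Let $D\subset\mathbb R^d$, $d\ge2$, be a bounded connected $C^3$ domain with inward unit normal $n$. Let $a$ be a Lipschitz field of symmetric positive definite matrices on $\bar D$, and let $b$ be a bounded measurable vector field. Let $\gamma$ be a Lipschitz vector field on $\partial D$ with $\gamma\cdot n>0$, normalised so that $\gamma\cdot n=n\cdot an$. Consider
$$dX_t=b(X_t)\,dt+\sqrt{2a(X_t)}\,dB_t+\gamma(X_t)\,d\ell_t,$$
where $\ell$ is the boundary local time. This process has a unique invariant law $m=p\,dx$, with $p$ positive and Hölder continuous on $\bar D$. Constants $C,c>0$ depend only on $(D,a,b,\gamma)$, and never on the absorbing set.

A *window* is any closed set $\Sigma\subset\partial D$ of positive Newtonian capacity (logarithmic if $d=2$). Put $\tau=\inf\{t\ge0:X_t\in\Sigma\}$. The process killed at $\tau$ has a unique quasi-stationary distribution $\rho$. Under $\mathbb P_\rho$, the time $\tau$ is exponential with some rate $\lambda=\lambda(\Sigma)$, and it is independent of $X_\tau$. We call the law of $X_\tau$ the exit law and denote it by $\mu$. If $\Sigma$ is a disjoint union of windows $\Sigma_j$, the rate through $\Sigma_j$ is $k_j=\lambda\mu(\Sigma_j)$.

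The narrow escape problem asks for $\lambda$, $\mu$ and the $k_j$ when $\Sigma$ is small. For entropic barriers, these formulas play the role of the Eyring–Kramers law: they supply the rates of kinetic Monte Carlo models.

### 1.2 Previous results

Carillo, Delande and Nectoux [CDN] set up this problem for irreversible diffusions with normal reflection. They proved existence, uniqueness and regularity of $\rho$ for fixed $\Sigma$, but no asymptotics. The asymptotic results known to me all concern reversible processes.

* The mean exit time has a large formal literature [HS]. Rigorous expansions for arcs, discs and ellipses in dimensions 2 and 3, with zero or gradient drift, are in [CF, AKKL, NTT, NTrT].
* For the Laplacian, Felli, Noris and Ognibene [FNO] proved that $\lambda$ is equivalent to a Sobolev capacity when $\Sigma$ concentrates on a set of capacity zero.
* Exit probabilities for Brownian motion were found for the disc in [LRS], for planar domains with higher-order terms in [CLNV, DLNN], for half-ball holes in all dimensions in [CLNSV], and for discs, slits and tubes in dimension 3 in [Ca].

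The last group of papers treats finitely many holes of prescribed shape at fixed, separated locations. In [CLNSV, Ca] the error on the exit probabilities is absolute. As [CLNSV] points out, it can exceed the leading term when the holes have different sizes.

### 1.3 Results

Put $R=3\operatorname{diam}D$ and $\omega_d=|S^{d-1}|$, and define:

| | $d=2$ | $d=3$ | $d\ge4$ |
|---|---|---|---|
| $g(r)$ | $\log(R/r)$ | $1/r$ | $r^{2-d}$ |
| $g_1(r)$ | $1$ | $\log(R/r)$ | $r^{3-d}$ |
| $\Psi(s)$ | $1$ | $\log(2+s)$ | $s^{(d-3)/(d-2)}$ |

The obliqueness of the reflection is measured by the vector
$$\beta=\frac{a^{-1/2}(\gamma-an)}{\sqrt{n\cdot an}}.$$
For $d\ge3$ and $x,y\in\partial D$ set
$$K(x,y)=\frac{\kappa_{\beta(x)}\big(a(x)^{-1/2}(y-x)\big)}{p(y)\sqrt{\det a(x)}},\qquad \kappa_\beta(w)=\frac2{\omega_d}\int_0^\infty\frac{t\,dt}{(|w-t\beta|^2+t^2)^{d/2}}.$$
For $d=2$ set
$$K(x,y)=\frac{g(|x-y|)}{\pi(1+|\beta(x)|^2)\,p(y)\sqrt{\det a(x)}}.$$
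In all dimensions $c\,g(|x-y|)\le K(x,y)\le C\,g(|x-y|)$. Define
$$W(\Sigma)=\min_{\nu}\ \sup_{y\in\Sigma}\int K(x,y)\,\nu(dx),\tag{1.1}$$
where $\nu$ ranges over probability measures on $\Sigma$. The minimum is attained by lower semicontinuity, and $c\le W(\Sigma)<\infty$. Let $\nu_\Sigma$ be any minimiser.

**Theorem 1 (the escape law).** *For every window $\Sigma$, with $W=W(\Sigma)$, the following hold.*

*(a) $|1/\lambda-W|\le C\,\Psi(W)$ and $\lambda\le C/W$.*

*(b) $|\mu(\varphi)-\nu_\Sigma(\varphi)|\le C\,\Psi(W)/W$ for every 1-Lipschitz function $\varphi$.*

*(c) For every $x\in\bar D\setminus\Sigma$, with $\delta=\operatorname{dist}(x,\Sigma)$,*
$$\big\|\mathbb P_x[(\tau,X_\tau)\in\cdot\,]-\mathrm{Exp}(\lambda)\otimes\mu\big\|_{TV}\le \frac{C g(\delta)}{W},\qquad |\mathbb E_x\tau-1/\lambda|\le Cg(\delta).$$

The relative error $\Psi(W)/W$ has the same order as the one found in [CLNSV] for Brownian motion and round holes. Here $\Sigma$ may be a slit, a fractal, or any number of holes that move and merge. For $d\ge3$ the order of the error in (a) is optimal, by (8.7) below. The drift enters the leading term only through $p$.

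**Theorem 2 (each rate, with relative error).** *Let $\Sigma$ be the disjoint union of windows $\Sigma_1,\dots,\Sigma_N$, and put $W_j=W(\Sigma_j)$. Then, with $C$ independent of $N$,*
$$|k_jW_j-1|\le C\Big(\frac{\Psi(W_j)}{W_j}+\sum_{i\ne j}\frac{g(\operatorname{dist}(\Sigma_i,\Sigma_j))}{W_i}\Big).$$

Next we look inside one window. Fix $x_0\in\partial D$, and write $a_0,\beta,p_0$ for the values at $x_0$. Identify the hyperplane $a_0^{-1/2}T_{x_0}\partial D$, which contains $\beta$, with $\mathbb R^{d-1}$. Let $x_\varepsilon(u)$ be the point of $\partial D$ near $x_0$ whose orthogonal projection on the tangent plane is $x_0+\varepsilon a_0^{1/2}u$. For $d\geq3$ and compact $F\subset\mathbb R^{d-1}$, define $1/\mathrm{Cap}_\beta(F)$ by (1.1) with the kernel $\kappa_\beta(v-u)$.

**Theorem 3 (one window of fixed shape).** *Let $F$ be compact with positive capacity, let $\Sigma_1=x_\varepsilon(F)$, and let $\varepsilon\to0$. Suppose that $\Sigma'=\Sigma\setminus\Sigma_1$ is empty, or is a window that stays away from $x_0$ and has $W(\Sigma')\to\infty$. Let $\nu_\varepsilon$ be the law of $x_\varepsilon^{-1}(X_\tau)$ under $\mathbb P_\rho[\,\cdot\mid X_\tau\in\Sigma_1]$.*

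*(a) If $d\ge3$, then*
$$k_1\sim p_0\sqrt{\det a_0}\ \mathrm{Cap}_\beta(F)\,\varepsilon^{d-2}.$$
*The law $\nu_\varepsilon$ converges weakly to the unique probability $\nu_\beta$ of finite energy on $F$ such that $\kappa_\beta*\nu_\beta=1/\mathrm{Cap}_\beta(F)$ quasi-everywhere on $F$. If $\beta\neq0$, then*
$$\mathrm{Cap}_0(F)<\mathrm{Cap}_\beta(F)\le(1+|\beta|^2)\,\mathrm{Cap}_0(F).$$

*(b) If $d=2$, $F=[-1,1]$ and $\theta=\arctan\beta$, then*
$$k_1\sim\frac{\pi p_0\sqrt{\det a_0}}{\cos^2\theta\,|\log\varepsilon|},\qquad \nu_\varepsilon\rightharpoonup\frac{\cos\theta}{\pi}(1-u)^{-\frac12+\frac\theta\pi}(1+u)^{-\frac12-\frac\theta\pi}\,du.$$

For the normal reflection of [CDN] one has $1+|\beta|^2=(n\cdot an)(n\cdot a^{-1}n)$. So in that model both the classical constant and the arcsine law fail unless $n$ is an eigenvector of $a$.

The next result justifies the jump model itself. Let $D_1,\dots,D_M$ be disjoint domains as above, with $a=I$, $\gamma=n$ and any bounded drift $b$. For $i\ne j$ fix a compact set $\Theta_{ij}=\Theta_{ji}\subset\partial D_i\cap\partial D_j$, possibly empty, near which the two boundaries coincide. Open arbitrary closed apertures $\Sigma_{ij}=\Sigma_{ji}\subset\Theta_{ij}$.

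Consider the diffusion that crosses the apertures freely and is reflected by the remaining walls. Its semigroup $S_t$ is defined by the form
$$\sum_i\int_{D_i}\big(\nabla u\cdot\nabla v-(b\cdot\nabla u)v\big)$$
on the space $\mathcal V$ of those $u\in\bigoplus_iH^1(D_i)$ whose two traces agree quasi-everywhere on each $\Sigma_{ij}$. Let $W^{(i)}$ denote (1.1) computed in $D_i$, with value $\infty$ on sets of capacity zero.

**Theorem 4 (the jump process).** *Take a sequence of apertures and of numbers $\Lambda\downarrow0$ such that*
$$\frac1{2\Lambda\,W^{(i)}(\Sigma_{ij})}\to Q_{ij}\in[0,\infty)\qquad(i\neq j),$$
*and put $Q_{ii}=-\sum_{j\ne i}Q_{ij}$. Then $S_{t/\Lambda}\mathbf 1_{D_j}\to(e^{tQ})_{ij}$ in $L^2(D_i)$ for all $t\ge0$. For any initial law with bounded density, the label of the chamber occupied at time $t/\Lambda$ converges in finite-dimensional distributions to the Markov chain with generator $Q$.*

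For semi-permeable membranes in place of apertures, compare [BKK].

Finally, uniformity in $\Sigma$ allows us to optimise over windows. Denzler [De] asked which windows of given area minimise $\lambda$ for the Laplacian. He proved that minimisers exist and that they are caps when $D$ is a ball; see also [BD]. We solve the small-area problem in every $C^3$ domain of dimension $d\ge3$. An analogous result for a different, bulk, optimisation problem is in [FMPV].

Let $\mathbb B$ be the closed unit ball of $\mathbb R^{d-1}$. Put $C_*=\mathrm{Cap}_0(\mathbb B)$, which equals $4$ when $d=3$, and let $\nu_{\mathbb B}$ be the equilibrium probability measure of $\mathbb B$. Let $H$ be the average of the principal curvatures of $\partial D$, positive for a ball. Put
$$c_3=\frac1{4\pi},\qquad c_d=\frac{d-2}2\int_{\mathbb R^{d-1}}(\kappa_0*\nu_{\mathbb B})^2\quad(d\ge4).$$

**Theorem 5 (optimal windows).** *Let $d\ge3$, $a=I$, $b=0$, $\gamma=n$. Let $\lambda_{\min}(\varepsilon)$ be the infimum of $\lambda$ over windows of area $\varepsilon^{d-1}|\mathbb B|$. Then, as $\varepsilon\to0$,*
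$$\frac1{|D|\,\lambda_{\min}(\varepsilon)}=\frac{\varepsilon^{2-d}}{C_*}+\big(c_d\max_{\partial D}H+o(1)\big)\,g_1(\varepsilon).$$
*Suppose that windows $\Sigma_\varepsilon$ of this area satisfy $1/\lambda(\Sigma_\varepsilon)\ge1/\lambda_{\min}(\varepsilon)-o(g_1(\varepsilon))$. Then there are points $z_\varepsilon\in\partial D$ with*
$$H(z_\varepsilon)\to\max_{\partial D}H,\qquad\big|\Sigma_\varepsilon\,\triangle\,(B(z_\varepsilon,\varepsilon)\cap\partial D)\big|=o(\varepsilon^{d-1}).$$

### 1.4 Method and scope

We construct no quasimodes and use no regularity at the edge of $\Sigma$. Instead we show that the mean exit time from $m$ is exactly the minimax value of the Green kernel of the process without absorption. This value is monotone in the kernel, even without symmetry. One pointwise estimate of the kernel therefore handles all windows at once.

Several ingredients have classical origins. Lemma 7 is a continuous version of the fundamental-matrix identities for Markov chains [AF, Ch. 2]. Minimax capacities go back to Fuglede [Fu], and capacities of irreversible diffusions are studied in [LMS]. Encoding oblique reflection by an antisymmetric matrix is standard [TT], as is integrating along the oblique direction [GT, §6.7]. The proof of Theorem 4 follows the resolvent strategy of [LMaS].

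Our windows are subsets of $\partial D$, so holes carved into $D$ and attached tubes are not treated. For general coefficients we obtain the leading term with an error bound, not a full expansion.

## 2. Standard facts

For a kernel $Z$ and measures $\nu,\eta$ we write
$$\nu Z(y)=\int Z(x,y)\,\nu(dx),\qquad Z\eta(x)=\int Z(x,y)\,\eta(dy),\qquad \nu Z\eta=\iint Z\,d\nu\,d\eta.$$

**The form.** The field $t=\gamma-an$ is tangent to $\partial D$. Extend $nt^{\top}-tn^{\top}$ to a Lipschitz antisymmetric matrix field $J$ on $\bar D$. Put $A=a+J$, so that $A^{\top}n=\gamma$, and put $\tilde b_j=b_j-\sum_i\partial_iA_{ij}$. On $H^1=H^1(D)$ let
$$E(u,v)=\int_D\big(A\nabla u\cdot\nabla v-(\tilde b\cdot\nabla u)v\big).$$
For $u\in C^2(\bar D)$ and $L=\sum a_{ij}\partial_i\partial_j+b\cdot\nabla$,
$$E(u,v)=-\int_D(Lu)v-\int_{\partial D}(\gamma\cdot\nabla u)v.\tag{2.1}$$

**Regularity.** Flattening the boundary and reflecting evenly turns the equations for $E$ and its adjoint into interior equations with bounded measurable coefficients. Hence the Hölder and Harnack estimates of De Giorgi, Nash and Moser hold up to the boundary. The semigroup $P_t$ of $E$ is conservative. Its kernel is continuous and strictly positive on $\bar D\times\bar D$, with a Gaussian upper bound for $t\le1$ [Da].

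By (2.1), the diffusion defined by $P_t$ solves the submartingale problem for $(L,\gamma)$. By uniqueness [SV], it is $X$.

Since $A$ is Lipschitz, local solutions $u$ of $E(u,v)=\int fv$ with $f$ bounded satisfy $C^{1,\alpha}$ estimates up to the boundary [Li, Ch. 5]. Solutions of the adjoint equation satisfy $W^{1,q}$ estimates for all $q<\infty$ [DK].

**The Green kernel.** By Doeblin's theorem there is a unique invariant law $m=p\,dx$. The transition density $q_t$ with respect to $m$ satisfies $|q_t-1|\le Ce^{-ct}$ for $t\ge1$. Since $E(\cdot,p)=0$, we have $p\in W^{1,q}$ for all $q<\infty$. Also $p\ge c$. Define
$$Z(x,y)=\int_0^\infty(q_t(x,y)-1)\,dt.$$
This kernel is lower semicontinuous, and continuous off the diagonal. It satisfies
$$-C\le Z(x,y)\le Cg(|x-y|),\qquad mZ=Zm=0.\tag{2.2}$$

**Potential theory** [MR, Os]. Multiplication by $p$ is an isomorphism of $H^1$. The form $\mathcal E(u,v)=E(u,pv)$ is the regular non-symmetric Dirichlet form of $X$ on $L^2(m)$, and
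$$\mathcal E(u,u)=\int a\nabla u\cdot\nabla u\,dm,\qquad \mathcal E(1,u)=\mathcal E(u,1)=0.$$
The dual form corresponds to the time-reversed process, whose Green kernel is $Z(y,x)$. Elements of $H^1$ are taken quasi-continuous.

A finite positive measure $\nu$ has *finite energy* if $\iint g(|x-y|)\,d\nu\,d\nu<\infty$, or equivalently if $\nu\in(H^1)^*$. Such a measure charges no set of capacity zero. If it is a probability, then $\nu Z$ is the solution in $H^1$, with $m$-mean zero, of
$$\mathcal E(f,\nu Z)=\nu(f)-m(f)\qquad(f\in H^1).\tag{2.3}$$
If $\eta$ also has finite energy, then $\nu Z\eta$ equals the pairing of this solution with $\eta$. To see this, replace $\eta$ by $(q_t\eta)\,m$ and let $t\to0$.

**Killing** [MR, Os]. For a window $\Sigma$, let $V$ be the space of $v\in H^1$ that vanish quasi-everywhere on $\Sigma$. It is closed and does not contain $1$, so $\mathcal E$ is coercive on $V$. The killed process is associated with $(\mathcal E,V)$. For $f\in C^1(\bar D)$, the function $\mathcal Hf(x)=\mathbb E_xf(X_\tau)$ satisfies
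$$f-\mathcal Hf\in V,\qquad \mathcal E(\mathcal Hf,v)=0\quad(v\in V).\tag{2.4}$$

The killed semigroup is compact on $L^2(m)$. It dominates the Dirichlet semigroup of $D$, so it is irreducible. Any quasi-stationary distribution has a bounded density, because $\rho\le e^\lambda\rho P_1$. The Krein–Rutman theorem therefore gives existence and uniqueness of $\rho=r\,m$. By domination $\lambda\le\lambda(\partial D)$. Hence
$$\lambda\le C,\qquad 0\le r\le C,\qquad|\rho Z|\le C.\tag{2.5}$$

## 3. The Green kernel on the boundary

Fix $x\in\partial D$. Put $\beta=\beta(x)$ and $\hat n=a(x)^{1/2}n(x)/|a(x)^{1/2}n(x)|$, so that $\beta\perp\hat n$. Let $P(w)=2(w\cdot\hat n)/(\omega_d|w|^d)$ be the Poisson kernel of the half-space $\{w\cdot\hat n>0\}$. On this half-space define
$$\Gamma(w)=\int_0^\infty P\big(w+t(\hat n-\beta)\big)\,dt\quad(d\ge3),\qquad\Gamma(w)=-\frac{\log|w|+\beta\arg w}{\pi(1+\beta^2)}\quad(d=2).$$
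For $d=2$ we identify the half-space with the upper half-plane, $\beta$ with a real number, and take $\arg w\in[0,\pi]$. In both cases $\Gamma$ is harmonic, $|\nabla\Gamma|\le C|w|^{1-d}$, and
$$(\hat n-\beta)\cdot\nabla\Gamma=-P.\tag{3.1}$$

Let $\Phi$ be a chart that maps $D$ near $x$ to the half-space, with $\Phi(x)=0$ and $\Phi'(x)=a(x)^{-1/2}$. Let $\chi$ be a cutoff supported in the chart and equal to 1 near $x$. Choose both with $C^2$ bounds uniform in $x$. Put
$$\psi_x=(\det a(x))^{-1/2}\,\chi\cdot(\Gamma\circ\Phi),\qquad G(z,y)=p(y)Z(z,y).$$

**Proposition 6.** *For distinct $x,y\in\partial D$,*
$$|Z(x,y)-K(x,y)|\le Cg_1(|x-y|).\tag{3.2}$$
*If $d=2$, then $G(x,\cdot)-\psi_x$ is Hölder continuous on $\bar D$, uniformly in $x$.*

*Proof.* The matrix $A_0=a(x)^{-1/2}A(x)a(x)^{-1/2}$ is the identity plus an antisymmetric matrix. It satisfies $A_0^\top\hat n=\hat n+\beta$, hence $A_0\hat n=\hat n-\beta$. Let $f$ be $C^1$ with compact support. Integrate by parts on $\{w\cdot\hat n>s\}$, use (3.1), and let $s\to0$. This gives
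$$\int A_0\nabla f\cdot\nabla\Gamma=f(0).$$
In the chart $\Phi$, the principal coefficient of $(\det a(x))^{-1/2}E$ is $A_0+O(|w|)$. Hence, for $f\in C^1(\bar D)$,
$$E(f,\psi_x)=f(x)+l(f),\qquad l(f)=\int_D(h_1\cdot\nabla f+h_0f),\tag{3.3}$$
where $|h_1(z)|\le Cg(|z-x|)$ and $|h_0|\le C$.

For bounded $\varphi$, the function $f=\int G(\cdot,y)\varphi(y)\,dy$ solves $E(f,v)=\int(\varphi-m(\varphi))v$. It belongs to $C^1(\bar D)$, so this equation extends to $v=\psi_x\in W^{1,1}$. Thus
$$f(x)=\int\varphi\,\psi_x-m(\varphi)\int\psi_x-l(f).\tag{3.4}$$

Away from $y$, the function $G(\cdot,y)$ solves the same equation with a bounded right-hand side. The rescaled $C^{1,\alpha}$ estimate and (2.2) give
$$|\nabla_zG(z,y)|\le C\,g(|z-y|)/|z-y|.$$
Since $\varphi$ is arbitrary in (3.4), for almost every $y\in D$ we obtain
$$G(x,y)-\psi_x(y)=-p(y)\int\psi_x-l\big(G(\cdot,y)\big).\tag{3.5}$$
The right-hand side is bounded in absolute value by
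$$C+C\int_Dg(|z-x|)\,\frac{g(|z-y|)}{|z-y|}\,dz\le Cg_1(|x-y|).$$
By continuity, this bound on the left-hand side holds for all $y\in\bar D\setminus\{x\}$.

For $y\in\partial D$ near $x$, the vector $\Phi(y)=a(x)^{-1/2}(y-x)+O(|y-x|^2)$ is orthogonal to $\hat n$. For $d\ge3$, $\Gamma=\kappa_\beta$ on such vectors. Hence, in every dimension,
$$\psi_x(y)=p(y)K(x,y)+O(g_1(|x-y|)).$$
For $y$ far from $x$ all these terms are bounded. This proves (3.2).

If $d=2$, then $h_1$ is bounded in $L^4$. The function $U(y)=l(G(\cdot,y))$ is the $H^1$ solution, with integral zero, of $E(f,U)=l(f)-l(1)m(f)$. De Giorgi's estimate bounds its Hölder norm, and (3.5) gives the last claim. ∎

## 4. Exact identities

**Lemma 7.** *Let $\xi$ be a probability with bounded density, and let $\mu_\xi$ be the law of $X_\tau$ under $\mathbb P_\xi$. Let $w\geq0$ be the density, with respect to $m$, of the expected occupation measure before $\tau$. Then $w\in V$, the measure $\mu_\xi$ has finite energy, and*
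$$\mathcal E(f,w)=\xi(f)-\mu_\xi(f)\quad(f\in H^1),\qquad w=\mathbb E_\xi\tau+\xi Z-\mu_\xi Z\quad\text{a.e.}$$
*For every probability $\eta$ of finite energy on $\Sigma$,*
$$\mu_\xi Z\eta=\mathbb E_\xi\tau+\xi Z\eta.$$

*Proof.* The function $w$ is the element of $V$ such that $\mathcal E(v,w)=\xi(v)$ for all $v\in V$. For $f\in C^1(\bar D)$, (2.4) gives
$$\mathcal E(f,w)=\mathcal E(f-\mathcal Hf,w)=\xi(f)-\mu_\xi(f).$$
So $\mu_\xi\in(H^1)^*$, and the first identity extends to $H^1$. The second follows from (2.3) and $m(w)=\mathbb E_\xi\tau$. For the third, pair the second with $\eta$, which annihilates $V$. ∎

**Starting from $m$.** Put $T=\mathbb E_m\tau$. Since $\Sigma\subset\partial D$, we have $T\ge c$. Lemma 7 gives $\mu_mZ\le T$ almost everywhere, and hence everywhere by lower semicontinuity. The same argument applies to the time-reversed process started from $m$, whose exit law we call $\hat\mu$. Thus, for every probability $\eta$ of finite energy on $\Sigma$,
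$$\mu_mZ\le T,\qquad Z\hat\mu\le T,\qquad\mu_mZ\eta=T=\eta Z\hat\mu.\tag{4.1}$$
The constant is the same for the two processes, since both constants equal $\mu_mZ\hat\mu$. By duality, the occupation density of the reversed process is $x\mapsto\mathbb E_x\tau$. So
$$\mathbb E_x\tau=T-Z\hat\mu(x)\quad\text{for a.e. }x.\tag{4.2}$$

Since $\sup_\Sigma\eta Z\ge\eta Z\hat\mu$, the relations (4.1) give the minimax formula
$$T=\min_\eta\ \sup_{y\in\Sigma}\eta Z(y).\tag{4.3}$$
The minimum is over probabilities of finite energy on $\Sigma$, and it is attained at $\mu_m$.

**Starting from $\rho$.** Here $w=r/\lambda$. So $r\in V$, and for $\eta$ as above,
$$\mathcal E(f,r)=\lambda(\rho-\mu)(f),\qquad r=1+\lambda(\rho Z-\mu Z),\tag{4.4}$$
$$\lambda\,\mu Z\eta=1+\lambda\,\rho Z\eta.\tag{4.5}$$
By (2.2), (2.5) and (4.4), $r\le1+C\lambda$. Since $m(r)=1$, this gives the first bound below. The second follows by taking $\eta=\hat\mu$ in (4.5):
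$$\|\mu-\mu_m\|_{TV}\le\|\rho-m\|_{TV}\le C\lambda,\qquad|1/\lambda-T|\le C.\tag{4.6}$$
Both $T$ and $1/\lambda$ are bounded below, so they are comparable.

## 5. Proofs of Theorems 1 and 2

**Proof of Theorem 1(a).** We have $g_1\le C\,\Psi\circ g$, and $\Psi$ is concave and increasing. Let $\nu$ be a probability on $\partial D$, and let $y\in\partial D$ satisfy $\nu K(y)\le s$. By (3.2) and Jensen's inequality,
$$|\nu Z(y)-\nu K(y)|\le C\int g_1(|x-y|)\,\nu(dx)\le C\Psi(s).\tag{5.1}$$

The measure $\nu_\Sigma$ has finite energy. By (5.1) it satisfies $\nu_\Sigma Z\le W+C\Psi(W)$ on $\Sigma$. So (4.3) gives $T\le W+C\Psi(W)$.

Conversely, $g_1=o(g)$ at $0$, so (3.2) gives $K\le2Z+C$. Hence $\mu_mK\le2T+C\le CT$. Now (5.1) gives $W\le\sup_\Sigma\mu_mK\le T+C\Psi(T)$. Thus $T$ and $W$ are comparable, and
$$|T-W|\le C\Psi(W).\tag{5.2}$$
Together with (4.6), this proves (a).

**Proof of (b).** Let $\nu$ be either $\nu_\Sigma$ or $\mu_m$. On $\Sigma$ we have $\nu Z\le T+C\Psi(W)$ and $\nu K\le CW$. Let $\varphi$ take values in $[0,1]$ and have Lipschitz constant at most $C$. Then
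$$|\varphi(x)-\varphi(y)|\,|Z(x,y)|\le Cg_1(|x-y|).$$
By (4.1) and (5.1),
$$T\nu(\varphi)=(\varphi\nu)Z\hat\mu\le\nu Z(\varphi\hat\mu)+C\Psi(W)\le T\hat\mu(\varphi)+C\Psi(W).$$
The same holds for $1-\varphi$. Hence $|\nu(\varphi)-\hat\mu(\varphi)|\le C\Psi(W)/W$ for both choices of $\nu$. By (4.6) we may replace $\mu_m$ with $\mu$. A general 1-Lipschitz function reduces to this case by an affine change of its values.

**Proof of (c).** Put $u(x)=\mathbb E_x\tau$. By (4.2), $u\le T+C$ almost everywhere. Since $u\le1+P_1u$, we have $u\le T_1:=T+C$ everywhere, for a larger $C$. The Markov property gives
$$P_tu(x)-T_1\,\mathbb P_x[\tau\le t]\le u(x)\le t+P_tu(x).$$
The function $Z\hat\mu$ is bounded, and it is continuous off $\Sigma$. Letting $t\to0$ shows that (4.2) holds at every $x\notin\Sigma$. Since $|Z\hat\mu(x)|\le Cg(\delta)$, the bound on $\mathbb E_x\tau$ follows from (4.6).

Put $h(x)=\mathbb P_x[\tau\le1]$. From $u\le1+(1-h)T_1$ we get $h(x)\le Cg(\delta)/T$. Also $\rho(h)=1-e^{-\lambda}\le\lambda$, so $m(h)\le C\lambda$ by (4.6).

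For a signed measure $\zeta$, put $\Pi_\zeta=\int\mathbb P_z[(\tau,X_\tau)\in\cdot\,]\,\zeta(dz)$. Split according to whether $\tau\le1$. At time 1 the killed and the free evolutions of $\zeta$ differ by at most $|\zeta|(h)$ in norm. Therefore
$$\|\Pi_\zeta\|_{TV}\le2|\zeta|(h)+\|\Pi_{\zeta P_1}\|_{TV}.$$
For $\zeta=\delta_x-\rho$ we have $|\zeta P_k|\le Ce^{-ck}m$ for all $k\ge1$. Iterating gives
$$\|\Pi_\zeta\|_{TV}\le2h(x)+2\rho(h)+Cm(h)\le Cg(\delta)/W.$$
Since $\Pi_\rho=\mathrm{Exp}(\lambda)\otimes\mu$, this proves (c). ∎

**Proof of Theorem 2.** Let $T_j$ and $\hat\mu_j$ be the objects of Section 4 for the window $\Sigma_j$ alone. By (4.1), $\lambda(\mu|_{\Sigma_j})Z\hat\mu_j=k_jT_j$. So (4.5) with $\eta=\hat\mu_j$ reads
$$k_jT_j+\sum_{i\ne j}\lambda(\mu|_{\Sigma_i})Z\hat\mu_j=1+O(\lambda).$$
Since $Z\ge-C$, this first gives $k_jT_j\le C$. Thus $k_j\le C/W_j$ for every $j$.

Let $I_j$ be the sum in the statement of the theorem. The sum in the last display is then $O(I_j)$, and $\lambda=\sum_ik_i\le C(1/W_j+I_j)$. Hence $|k_jT_j-1|\le C(1/W_j+I_j)$. Finally, $k_j|T_j-W_j|\le C\Psi(W_j)/W_j$ by (5.2). ∎

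## 6. Proof of Theorem 3

Since $W(\Sigma_1)\to\infty$, Theorem 2 and its proof give $k_1\sim1/W(\Sigma_1)$ and $\lambda\to0$. Let $\mu^1$ be $\mu$ conditioned on $\Sigma_1$. For a probability $\eta$ of finite energy on $\Sigma_1$, (4.5) becomes
$$k_1\,\mu^1Z\eta=1+\lambda(\rho-\mu|_{\Sigma'})Z\eta.\tag{6.1}$$
Near $x_0$, the function $(\rho-\mu|_{\Sigma'})Z$ is bounded and solves the adjoint equation with a bounded right-hand side. So it is uniformly Hölder continuous there.

**(a)** By (3.2), both $K$ and $Z$ at the point $(x_\varepsilon(u),x_\varepsilon(v))$ equal
$$(1+o(1))\,\frac{\varepsilon^{2-d}\,\kappa_\beta(v-u)}{p_0\sqrt{\det a_0}},$$
uniformly for distinct $u,v\in F$. This gives the asymptotics of $W(\Sigma_1)$, and hence of $k_1$.

Put $\langle\nu,\eta\rangle_\beta=\iint\kappa_\beta(v-u)\,\nu(du)\eta(dv)$. By (6.1),
$$\langle\nu_\varepsilon,\eta\rangle_\beta\to1/\mathrm{Cap}_\beta(F),\tag{6.2}$$
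uniformly over probabilities $\eta$ of finite energy on $F$.

On $\mathbb R^{d-1}$, $\kappa_\beta$ is the integral over $t$ of the Poisson kernel at height $t$ translated by $t\beta$. Hence
$$\langle\nu,\eta\rangle_\beta=(2\pi)^{1-d}\int\frac{\hat\nu\,\overline{\hat\eta}}{|\xi|+i\beta\cdot\xi}\,d\xi,\qquad\langle\nu,\nu\rangle_\beta=(2\pi)^{1-d}\int\frac{|\xi|\,|\hat\nu|^2}{|\xi|^2+(\beta\cdot\xi)^2}\,d\xi,\tag{6.3}$$
where hats now denote Fourier transforms. So this form is bounded and coercive on $\dot H^{-1/2}$.

Taking $\eta=\nu_\varepsilon$ in (6.2) shows that $\nu_\varepsilon$ is bounded in $\dot H^{-1/2}$. Any weak limit $\nu$ is a probability on $F$ with $\langle\nu,\eta\rangle_\beta=1/\mathrm{Cap}_\beta(F)$ for all $\eta$ as above. Equivalently, its potential has this value quasi-everywhere on $F$. Two such measures satisfy $\langle\nu-\nu',\nu-\nu'\rangle_\beta=0$, so they coincide. This proves the convergence.

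For the inequalities, abbreviate $\mathrm{Cap}_\beta=\mathrm{Cap}_\beta(F)$. By (6.3),
$$1/\mathrm{Cap}_\beta=\langle\nu_\beta,\nu_\beta\rangle_\beta\ge\frac{\langle\nu_\beta,\nu_\beta\rangle_0}{1+|\beta|^2}\ge\frac1{(1+|\beta|^2)\,\mathrm{Cap}_0}.$$
The Cauchy–Schwarz inequality in (6.3) gives
$$1/\mathrm{Cap}_\beta=\langle\nu_\beta,\nu_0\rangle_\beta\le(\mathrm{Cap}_\beta\,\mathrm{Cap}_0)^{-1/2}.$$
Equality would make $|\xi|\hat\nu_\beta/(|\xi|+i\beta\cdot\xi)$ a constant multiple of $\hat\nu_0$. Letting $\xi\to0$ along rays shows that this forces $\beta=0$.

**(b)** Put $c_0=\pi(1+\beta^2)p_0\sqrt{\det a_0}$. The definition of $K$ gives $W(\Sigma_1)\sim|\log\varepsilon|/c_0$, and hence the asymptotics of $k_1$.

Let $\kappa^\circ(u,v)=-\log|v-u|-\pi\beta\,\mathbf 1_{v<u}$. By the second part of Proposition 6 and the Hölder continuity of $p$, $a$ and $\beta(\cdot)$,
$$c_0Z(x_\varepsilon(u),x_\varepsilon(v))=l_\varepsilon(u)+\kappa^\circ(u,v)+o(1)\big(1+\big|\log|u-v|\big|\big)\tag{6.4}$$
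uniformly in $u,v$, for some bounded function $l_\varepsilon$ that does not depend on $v$.

Let $\nu=f\,du$ be the claimed limit, and put $\alpha=\frac12+\frac\theta\pi$. Its Cauchy transform is
$$\int_{-1}^1\frac{f(u)\,du}{z-u}=(z-1)^{\alpha-1}(z+1)^{-\alpha}.$$
Taking boundary values gives, for $|v|<1$,
$$\mathrm{p.v.}\!\int_{-1}^1\frac{f(u)\,du}{v-u}=-\pi\cot(\pi\alpha)f(v)=\pi\beta f(v).$$
This says that $\nu\kappa^\circ$ has derivative zero. So it is constant on $[-1,1]$.

Let $N_\varepsilon\ge0$ be the logarithmic energy of $\nu_\varepsilon-\nu$. The symmetric part of $\kappa^\circ$ is $-\log|v-u|$ plus a constant. Therefore
$$N_\varepsilon=(\nu_\varepsilon-\nu)\kappa^\circ(\nu_\varepsilon-\nu)=\nu_\varepsilon\kappa^\circ(\nu_\varepsilon-\nu).$$
Apply (6.1) to the images of $\nu_\varepsilon$ and $\nu$ under $x_\varepsilon$, and subtract. By Hölder continuity the right-hand side is $O(\varepsilon^{c})$, which is $o(k_1)$. Now insert (6.4). The term $l_\varepsilon$ cancels. The measure $\nu$ has a bounded logarithmic potential, so we obtain $N_\varepsilon=o(1)(1+N_\varepsilon)$. Hence $N_\varepsilon\to0$, which implies weak convergence. ∎

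## 7. Proof of Theorem 4

Write $E=\sum_iE_i$ for the form and $\mathcal L$ for the generator of $S_t$. The space $\mathcal V$ contains the constants and is stable under Lipschitz maps, so $S_t$ is Markovian. The Sobolev inequality on $\bigoplus_iH^1(D_i)$ does not depend on the apertures. Moser's iteration therefore gives $\|S_1\|_{L^2\to L^\infty}\le C$, and hence
$$\sup_{t\ge0}\|S_t\|_{L^2\to L^2}\le C.\tag{7.1}$$

**Correctors.** In $D_i$, make all the apertures absorbing. Let $\lambda_i$, $\rho_i=r_ip_i\,dx$ and $\mu_i$ be the resulting objects. If these apertures have capacity zero, take $\lambda_i=0$ and $r_i=1$. By Theorem 2,
$$k_{ij}:=\lambda_i\mu_i(\Sigma_{ij})=2\Lambda Q_{ij}+o(\Lambda).$$

Define $h=1-r_i$ and $w=p_ih$ on $D_i$. Then $h$ is bounded and belongs to $\mathcal V$, since both its traces equal 1 on the apertures. By (4.4),
$$E_i(\varphi,p_ir_i)=-E_i(\varphi,w)=\lambda_i(\rho_i-\mu_i)(\varphi).\tag{7.2}$$
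Let $\zeta$ be the distance to the apertures of $D_i$, capped at 1. We claim that
$$\|h\|_{H^1}^2+\|w\|_{H^1}^2=O(\Lambda),\qquad\|w\|_{L^2}^2+\|\zeta\nabla w\|_{L^2}^2=o(\Lambda).\tag{7.3}$$
The first bound follows from (7.2) with $\varphi=r_i$ and Poincaré's inequality. By (2.2) and (4.4), $\|h\|_{L^q}\le C\Lambda$ for some $q\in(1,2]$. As $h$ is bounded, $\|h\|_{L^2}^2\le C\Lambda^q=o(\Lambda)$. The weighted bound follows from (7.2) with $\varphi=\zeta^2w$.

**An energy bound.** Let $f$ be equal to a constant $f_i$ on each $D_i$, and put $u=\Lambda(\Lambda-\mathcal L)^{-1}f$. Then $|u|\le\max|f_i|$, and
$$E(u,v)=\Lambda\int(f-u)v\qquad(v\in\mathcal V).\tag{7.4}$$
First take $v=up_ir_i\mathbf 1_{D_i}$. Since
$$E_i(u,up_ir_i)=\int_{D_i}|\nabla u|^2p_ir_i+E_i(u^2/2,p_ir_i),$$
(7.2) gives $\int_{D_i}|\nabla u|^2r_i=O(\Lambda)$. Next take $v=uh^2$. By (7.3) and the Cauchy–Schwarz inequality, $\int|\nabla u|^2h^2=O(\Lambda)$.

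Now $r_i+h^2\ge3/4$. So, if $u_i$ denotes the mean of $u$ on $D_i$,
$$\|u-u_i\|_{H^1(D_i)}^2=O(\Lambda).\tag{7.5}$$

**The limiting equation.** Fix $i$. In a small tubular neighbourhood of $\Theta_{ij}$, let $\mathcal R$ be the reflection across the wall along normals. Let $\chi_j$ be a smooth cutoff supported there and equal to 1 near $\Theta_{ij}$. These cutoffs can be chosen with disjoint supports.

Suppose that $\varphi$ has $H^1$ norm $O(\sqrt\Lambda)$ on the part of this neighbourhood in $D_i$. By (7.3) and then (7.2),
$$\int_{D_i}\nabla\varphi\cdot\nabla(\chi_jw)=E_i(\chi_j\varphi,w)+o(\Lambda)=\lambda_i\int_{\Sigma_{ij}}\varphi\,d\mu_i+o(\Lambda).\tag{7.6}$$

Define $v\in\mathcal V$ by
$$v=p_ir_i+\tfrac12\sum_{j\ne i}\chi_jw\ \text{ on }D_i,\qquad v=\tfrac12(\chi_jw|_{D_i})\circ\mathcal R\ \text{ on }D_j\quad(j\neq i).$$
Then $v\to p_i\mathbf 1_{D_i}$ in $L^2$. So the right-hand side of (7.4) is $\Lambda(f_i-u_i)+o(\Lambda)$.

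On the left-hand side, the drift terms containing $\chi_jw$ are $o(\Lambda)$, by (7.3) and (7.5). The differential of $\mathcal R$ is orthogonal on the wall. Changing variables by $\mathcal R$ therefore alters the coefficients of the Dirichlet integral by $O(\zeta)$, which again costs $o(\Lambda)$.

Now apply (7.2) to $u$, and apply (7.6) to $\varphi=u-u_i$ and to $\varphi=u\circ\mathcal R-u_j$. The two traces of $u$ agree $\mu_i$-almost everywhere, so
$$\begin{aligned}E(u,v)&=\sum_{j\ne i}\lambda_i\int_{\Sigma_{ij}}\Big[(u_i-u)+\tfrac12(u-u_i)+\tfrac12(u-u_j)\Big]d\mu_i+o(\Lambda)\\&=\tfrac12\sum_{j\ne i}k_{ij}(u_i-u_j)+o(\Lambda).\end{aligned}$$
Dividing by $\Lambda$ gives $(I-Q)(u_i)_i=f+o(1)$. Thus $u\to(I-Q)^{-1}f$ in $L^2$.

**Conclusion.** For $y\in\mathbb R^M$, let $\iota y$ be the function $u$ built from $f=(I-Q)y$. We have shown that $\iota y\to y$ and $\Lambda^{-1}\mathcal L\iota y=\iota y-f\to Qy$ in $L^2$. By (7.1),
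$$S_{t/\Lambda}\iota y-\iota e^{tQ}y=\int_0^tS_{(t-s)/\Lambda}\,(\Lambda^{-1}\mathcal L\iota-\iota Q)\,e^{sQ}y\,ds\to0.$$
Hence $S_{t/\Lambda}y\to e^{tQ}y$ in $L^2$. Convergence of the finite-dimensional distributions follows by induction from the Markov property and (7.1). ∎

## 8. Proof of Theorem 5

Here $p=1/|D|$, the kernel $G=Z/|D|$ is symmetric, and $\kappa_0(w)=2|w|^{2-d}/((d-2)\omega_d)$.

For measures on $\mathbb R^d$ put $\|\nu\|^2=\iint\kappa_0(x-y)\,d\nu\,d\nu$. For compact $F\subset\mathbb R^d$, let $\nu_F$ minimise $\|\nu\|^2$ among probabilities on $F$, and let $1/\mathrm{Cap}(F)$ be the minimum. By classical potential theory, $W(\Sigma)=|D|/\mathrm{Cap}(\Sigma)$. Convexity gives, for every probability $\eta$ on $F$,
$$\|\eta-\nu_F\|^2\le\|\eta\|^2-\|\nu_F\|^2.\tag{8.1}$$
Since $Z$ is positive semidefinite, (4.1) gives
$$T/|D|=\mu_mG\mu_m\le\nu_\Sigma G\nu_\Sigma.\tag{8.2}$$

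Put $s=(d-2)/(d-1)$. We use the isocapacitary inequality of order $1/2$ in $\mathbb R^{d-1}$ and its stability [COR]. They state the following for compact subsets of $\mathbb R^{d-1}$:

* $\mathrm{Cap}(F)\ge C_*(|F|/|\mathbb B|)^s$.
* If $|F_k|\to|\mathbb B|$ and $\mathrm{Cap}(F_k)\to C_*$, then suitable translates of $F_k$ converge to $\mathbb B$ in measure.

**Step 1: the second term of the kernel.** For $x\in\partial D$ and $f\in C^1(\bar D)$, Green's formula gives
$$\int_D\nabla f\cdot\nabla\kappa_0(\cdot-x)=f(x)-\int_{\partial D}M(x,z)f(z)\,dz,\qquad M(x,z)=\frac{2\,(x-z)\cdot n(z)}{\omega_d|x-z|^d}.$$
Arguing as for (3.5), we get for $x,y\in\partial D$
$$G_1(x,y):=G(x,y)-\kappa_0(x-y)=\int_{\partial D}M(x,z)G(z,y)\,dz+O(1).$$

Let $w$ and $v$ be the projections of $z-x$ and $y-x$ on $T_x\partial D$. Let $\mathrm{II}_x$ be the second fundamental form. For $z$ near $x$,
$$M(x,z)=\frac{\mathrm{II}_x(w,w)}{\omega_d|w|^d}+O(|w|^{3-d}).$$
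By (3.2), $G(z,y)=\kappa_0(z-y)+O(g_1(|z-y|))$. These two errors, and the error made by flattening the surface, contribute $o(g_1(|x-y|))$ to the integral. Hence, uniformly as $|x-y|\to0$,
$$G_1(x,y)=\int_{|w|<1}\frac{\mathrm{II}_x(w,w)}{\omega_d|w|^d}\,\kappa_0(w-v)\,dw+o(g_1(|x-y|)).$$

For $d=3$ the integral is $\frac{H(x)}{4\pi}\log(1/|v|)+O(1)$. For $d\ge4$ it may be extended to the whole tangent plane at a cost $O(1)$. It then becomes a continuous function $Y_x(v)$ of $x$ and $v\neq0$, homogeneous of degree $3-d$ in $v$. Averaging over rotations replaces $\mathrm{II}_x(w,w)/(\omega_d|w|^d)$ by $\frac{d-2}2H(x)\kappa_0(w)$. So
$$\iint Y_x(v-u)\,\nu_{\mathbb B}(du)\,\nu_{\mathbb B}(dv)=c_dH(x).$$

Now let $z_\varepsilon\to z_0$ in $\partial D$, and let $\eta_\varepsilon$ be probabilities on $\partial D$. Suppose that their images under $x\mapsto(x-z_\varepsilon)/\varepsilon$ have bounded energy and converge weakly to $\nu_{\mathbb B}$ on $T_{z_0}\partial D$. Then
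$$\eta_\varepsilon G_1\eta_\varepsilon=(c_dH(z_0)+o(1))\,g_1(\varepsilon).\tag{8.3}$$
Indeed, in the rescaled variables $u,v$, the kernel $G_1/g_1(\varepsilon)$ converges locally uniformly off the diagonal. Its limit is $H(z_0)/(4\pi)$ for $d=3$ and $Y_{z_0}(v-u)$ for $d\geq4$. By (3.2) it is bounded by $C(1+|u-v|^{5/2-d})$, which is uniformly integrable because the energies are bounded.

**Step 2: a first isocapacitary inequality on $\partial D$.** Let $F\subset\partial D\cap \bar B(x,r)$ be compact, with $x\in\partial D$ and $r$ small. Projection on $T_x\partial D$ does not increase distances, and it has Jacobian at least $1-Cr^2$. So
$$\mathrm{Cap}(F)\ge(1-Cr^2)\,C_*(|F|/|\mathbb B|)^s.\tag{8.4}$$

Now let $F\subset\partial D$ be any compact set of area $t^{d-1}|\mathbb B|$, with $t\to0$. Take a cubic grid of mesh $t^{5/6}$, and delete open slabs of width $t^{11/12}$ around its faces. For some translate of the grid this removes a fraction $O(t^{1/12})$ of the area of $F$.

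Let $F_i$ be the remaining pieces in the cubes, and put $\alpha_i=|F_i|/|F|$. Test the energy with the mixture of the $\nu_{F_i}$ whose weights are proportional to $\mathrm{Cap}(F_i)$. With (8.4), this gives
$$\frac1{\mathrm{Cap}(F)}\le\frac1{\sum_i\mathrm{Cap}(F_i)}+Ct^{\frac{11}{12}(2-d)}\le\frac{t^{2-d}}{C_*}\Big(\frac{1+o(1)}{\sum_i\alpha_i^s}+o(1)\Big).$$
Since $\sum_i\alpha_i^s\ge(\max_i\alpha_i)^{s-1}\sum_i\alpha_i$, we conclude that
$$\mathrm{Cap}(F)\ge(1-o(1))\,C_*t^{d-2}.\tag{8.5}$$
Moreover, asymptotic equality in (8.5) forces $\max_i\alpha_i\to1$.

In Steps 3 and 4, $\Sigma=\Sigma_\varepsilon$ is any family of windows of area $\varepsilon^{d-1}|\mathbb B|$ with $\mathrm{Cap}(\Sigma)\le(1+o(1))C_*\varepsilon^{d-2}$. By Step 2, all but a fraction $o(1)$ of $\Sigma$ lies in a ball $B(x,r_0)$, with $x\in\partial D$ and $r_0=C\varepsilon^{5/6}$.

**Step 3: a sharper inequality.** We show that
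$$\mathrm{Cap}(\Sigma)\ge(1-C\varepsilon^{4/3})\,C_*\varepsilon^{d-2},\quad\text{and hence}\quad\frac1{\mathrm{Cap}(\Sigma)}\le\frac{\varepsilon^{2-d}}{C_*}+o(g_1(\varepsilon)).\tag{8.6}$$
Let $\vartheta(r)=|\Sigma\setminus B(x,r)|/|\Sigma|$, and consider the radii $r=2^kr_0\le\varepsilon^{2/3}$.

Suppose first that $\vartheta(2r)\le2^{-12}\vartheta(r)$ for all these radii. Then $\vartheta(2\varepsilon^{2/3})\le C\varepsilon^2$, and (8.4) gives (8.6).

Otherwise choose a radius $r$ at which this fails. Put $\vartheta=\vartheta(r)$, which is $o(1)$, and put $F_1=\Sigma\cap\bar B(x,r)$ and $F_2=\Sigma\setminus B(x,2r)$. Every positive measure $e$ on $\Sigma$ satisfies $\mathrm{Cap}(\Sigma)\ge2e(\Sigma)-\|e\|^2$. Take $e=\sum_i\mathrm{Cap}(F_i)\nu_{F_i}$. Since $\mathrm{Cap}(F_1)\le C\varepsilon^{d-2}=o(r^{d-2})$,
$$\mathrm{Cap}(\Sigma)\ge\mathrm{Cap}(F_1)+\mathrm{Cap}(F_2)\big(1-Cr^{2-d}\mathrm{Cap}(F_1)\big)\ge\mathrm{Cap}(F_1)+\tfrac12\mathrm{Cap}(F_2).$$
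By (8.4) for $F_1$ and (8.5) for $F_2$, this is at least
$$\big(1-C\varepsilon^{4/3}-\vartheta+c\,\vartheta^s\big)\,C_*\varepsilon^{d-2}.$$
As $s<1$, we have $c\,\vartheta^s\ge\vartheta$ for small $\varepsilon$. This proves (8.6).

**Step 4: shape and second-order term.** Project $\Sigma\cap\bar B(x,r_0)$ on $T_x\partial D$ and dilate by $1/\varepsilon$. The area of the resulting set tends to $|\mathbb B|$, and its capacity tends to $C_*$. By stability there are $z_\varepsilon\in\partial D$ with
$$|\Sigma\,\triangle\,(B(z_\varepsilon,\varepsilon)\cap\partial D)|=o(\varepsilon^{d-1}).$$
Pass to a subsequence along which $z_\varepsilon\to z_0$. Denote by a tilde the rescaling $x\mapsto(x-z_\varepsilon)/\varepsilon$.

We claim that $\|\tilde\nu_\Sigma-\nu_{\mathbb B}\|\to0$. Let $f$ be a probability on $\mathbb B$ with bounded density. Lift it to the rescaled boundary, restrict it to $\tilde\Sigma$, and normalise. The resulting probabilities $f_\varepsilon$ converge to $f$ in energy, because the rescaled boundary flattens in $C^1$ and the discarded area tends to zero. By (8.1),
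$$\limsup\|f_\varepsilon-\tilde\nu_\Sigma\|^2\le\|f\|^2-\|\nu_{\mathbb B}\|^2.$$
By shrinking and mollifying $\nu_{\mathbb B}$, we can take $f$ arbitrarily close to $\nu_{\mathbb B}$ in energy. The claim follows.

By (5.1) and (5.2), $\|\mu_m\|^2=(1+o(1))/\mathrm{Cap}(\Sigma)$. So (8.1) shows that $\tilde\mu_m$ also converges to $\nu_{\mathbb B}$ in energy. Convergence in energy to a probability implies weak convergence. Hence (8.3) applies to both $\mu_m$ and $\nu_\Sigma$. By (8.2),
$$\frac1{\mathrm{Cap}(\Sigma)}+\mu_mG_1\mu_m\le\frac T{|D|}\le\frac1{\mathrm{Cap}(\Sigma)}+\nu_\Sigma G_1\nu_\Sigma.$$
The subsequence was arbitrary, and $|T-1/\lambda|\le C=o(g_1(\varepsilon))$. Therefore
$$\frac1{|D|\,\lambda(\Sigma)}=\frac1{\mathrm{Cap}(\Sigma)}+\big(c_dH(z_\varepsilon)+o(1)\big)\,g_1(\varepsilon).\tag{8.7}$$

**Step 5: conclusion.** Take the window of the prescribed area that projects onto a ball centred at a point of maximal $H$. On this window the projection distorts distances and areas by a factor $1+O(\varepsilon^2)$. So its capacity is $(1+O(\varepsilon^2))C_*\varepsilon^{d-2}$, and (8.7) gives the lower bound on $1/\lambda_{\min}$. Since $\max H>0$, this also shows that the error in Theorem 1(a) is of optimal order.

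Now let $\Sigma_\varepsilon$ be nearly optimal, as in the statement. By the lower bound just proved and Theorem 1(a), $\mathrm{Cap}(\Sigma_\varepsilon)\le(1+o(1))C_*\varepsilon^{d-2}$. So Steps 3 and 4 apply, and they give
$$\frac1{|D|\,\lambda(\Sigma_\varepsilon)}\le\frac{\varepsilon^{2-d}}{C_*}+\big(c_dH(z_\varepsilon)+o(1)\big)\,g_1(\varepsilon).$$
Comparing the two bounds proves the expansion and forces $H(z_\varepsilon)\to\max H$. ∎

**Remark.** Denzler allows measurable windows, with the Dirichlet condition imposed almost everywhere. His minimisers satisfy the conclusion of Theorem 5. Indeed, let $S$ be one, with area $\varepsilon^{d-1}|\mathbb B|$ and quasi-continuous eigenfunction $u$. Choose a compact set $\Sigma\subset S\cap\{u=0\}$ of area $(\varepsilon-\varepsilon^3)^{d-1}|\mathbb B|$. Rayleigh's principle gives $\lambda(\Sigma)\le\lambda_{\min}(\varepsilon)$. So $\Sigma$ is nearly optimal for its own area, and $|S\setminus\Sigma|=o(\varepsilon^{d-1})$.
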